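\documentclass[prd,preprint,aps,tightenlines,eqsecnum]{revtex4}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\tn}{\tilde{\nabla}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\kil}{\mathfrak{k}}
\newcommand{\Gc}{G_{\rm cov}}
\newcommand{\Gp}{G_{\rm phys}}
\newcommand{\GC}{G_{\rm C}}
\newcommand{\GT}{G_{\rm TT}}
\newcommand{\ad}{\operatorname{ad}}

\begin{document}

\title{Physical equivalence between the covariant and physical gauges for interacting gravitons in de~Sitter spacetime at tree level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The covariant Wightman function of free gravitons in de~Sitter spacetime is known to be equivalent to the physical one in global coordinates. Whether this equivalence survives sources and interactions has remained open, and it has been argued that the linearization instability invalidates covariant gauge fixing. We construct the physical-gauge propagator in $D\geq 4$ dimensions as the sum of a transverse-traceless part and an explicit instantaneous Coulomb part. We show that the covariant propagator with two gauge parameters differs from it by pure-gauge terms for every operator ordering. We then show that in full Einstein gravity, with or without massive scalar matter, the covariant and physical Feynman rules give the same tree-level correlation functions of the physical-gauge metric, for any number of points. This holds even though the Killing vectors prevent that field from being gauge invariant. It follows that the infrared divergences of the covariant gauge cancel in all these functions, and that the linearization stability conditions and the de~Sitter Ward identities hold to all orders of the tree expansion.
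\end{abstract}

\maketitle

\section{Introduction}

The use of de~Sitter-invariant graviton propagators has been disputed since the 1980s. One part of the dispute concerned the infrared (IR) divergences of the covariant propagator at a discrete set of gauge parameters~\cite{AM}, which Allen identified as gauge artifacts~\cite{Allen}. For free gravitons in four dimensions, Faizal and Higuchi~\cite{FH} made this precise. They compared the covariant Wightman function with two gauge parameters~\cite{HK} with the physical one~\cite{HW}, which contains only the transverse-traceless (TT) modes of the global foliation. They proved that the two are \emph{physically equivalent}, meaning that their difference has the form
\beq
\nabla_{(a}Q_{b)a'b'}(x,x')+\nabla_{(a'}Q'_{|ab|b')}(x,x'). \label{equiv}
\eeq
Covariant two-point functions have since been constructed in all dimensions~\cite{Morrison,FHL}, and the free theory has been analyzed by algebraic methods~\cite{FewsterHunt,GW}.

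These results concern the free field. Faizal and Higuchi noted that even an external stress-energy tensor brings a nonlocal Coulomb-type interaction into the physical gauge. They left that case open, together with the interacting theory.

In asymptotically flat spacetime the agreement of covariant and canonical perturbation theory is a classic result~\cite{DeWitt,FP}. The argument does not carry over as it stands, because de~Sitter spacetime has both compact spatial sections and Killing vectors. The Faddeev-Popov operator then has zero modes, and the perturbations are subject to linearization stability conditions~\cite{Moncrief,Higuchi91}. Miao, Tsamis and Woodard~\cite{MTW} argued on this ground that a covariant gauge-fixing term may not be added to the action. This view is still held~\cite{YTW}, while covariant Feynman rules continue to be developed~\cite{Bourne}. There is a second difficulty. Only de~Sitter-invariant operators admit a gauge-invariant dressing~\cite{GiddingsWang}. The metric in the physical gauge is therefore not a gauge-invariant operator, and the usual proof of gauge independence does not apply to it.

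The purpose of this paper is to extend the equivalence to sources, and to the interacting theory at tree level. We obtain two results, valid in every dimension $D\geq 4$, for every operator ordering, and for all gauge parameters outside the discrete IR-divergent set.

The first result concerns the propagator. We extend the physical gauge off shell and compute its propagator, which is a TT part plus the instantaneous kernel~(\ref{Coulomb}). We show that it differs from the covariant propagator by terms of the form~(\ref{equiv}). This solves the external-source problem of Ref.~\cite{FH}, and it contains the theorem of that paper as the Wightman case.

The second and main result concerns the full Einstein action. Let $\Phi(h)$ be the metric perturbation obtained from $h_{ab}$ by the nonlinear transformation to the physical gauge. We show that \emph{every connected tree-level correlation function of $\Phi(h)$, computed with the covariant Feynman rules, equals the corresponding function computed with the physical Feynman rules}. The same is true for local composite operators and in the presence of massive scalar matter. The key step is to accompany each gauge transformation by a field-dependent isometry, chosen so that $\Phi$ is unchanged. This leaves just enough Ward identities to eliminate the gauge-fixing term.

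Several ingredients come from earlier work. That tree diagrams sum to a classical solution is due to DeWitt~\cite{DeWitt} and Boulware and Brown~\cite{BB}. The field $\Phi(h)$ is built by the method of field-dependent coordinates~\cite{BFHPR,Frob,FrobLima}. Our gauge is a variant of York's~\cite{York}, and instantaneous gauges for closed universes, including the $\ell=1$ modes, were studied in Ref.~\cite{BKL}. Higuchi and Lee~\cite{HL} recovered the field of two antipodal masses from the covariant retarded function. Giddings and Wang~\cite{GiddingsWang} found the first-order dressing on the time-symmetric slice. Closest to the present work, Mallik and Narain~\cite{MN} recently computed graviton wave-function coefficients through quartic order in a physical gauge on a complex time contour. A Coulomb-gauge calculation for Yang-Mills theory is given in Ref.~\cite{gluon}. To our knowledge the equivalence with the covariant rules has not been established before, either for general sources or for the interacting theory.

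Our results on the interacting theory are identities between formal power series, and they are restricted to tree diagrams. We make no claim about loops.

In Sec.~\ref{sec:contour} we introduce the time contour and the spaces of fields. In Sec.~\ref{sec:phys} we construct the physical propagator, and in Sec.~\ref{sec:cov} the covariant one. We prove their equivalence in Sec.~\ref{sec:lin} and treat the interacting theory in Sec.~\ref{sec:tree}. Section~\ref{sec:sum} is a summary. Appendix~\ref{app:ADM} gives the linearized Einstein tensor, Appendix~\ref{app:inv} inverts the covariant operators on the contour, and Appendix~\ref{app:poles} contains the estimates at its end points. We set $\hbar=c=16\pi G_N=1$ and $n=D-1$, and write the metric of unit radius as
\beq
ds^2=-dt^2+a^2\gamma_{ij}dx^idx^j,\qquad a=\cosh t,\qquad H=\dot a/a=\tanh t. \label{metric}
\eeq
Here $\gamma_{ij}$ is the metric of the unit $S^n$. It is used to move spatial indices, and its covariant derivative is $\tn_i$.

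\section{Fields on a complex time contour} \label{sec:contour}

We treat all operator orderings at once by letting the time run along a contour. Let $t(s)$, $0\leq s\leq 1$, be a smooth path with $dt/ds\neq0$. It lies in the strip $|{\rm Im}\,t|<\pi/2$ for $0<s<1$, and near both ends it coincides with the straight path $t=i\pi(\frac12-s)$. It may cross or retrace itself.

Equation~(\ref{metric}) then defines a complex metric $g$ on $M^\circ=(0,1)\times S^n$. Near the ends this metric is $dr^2+\sin^2r\,d\Omega^2$, with $r=\pi s$ or $r=\pi(1-s)$. It therefore extends smoothly to the closed manifold $M$ obtained by adding two poles. For the straight path $M$ is the round $S^D$. In general the path may contain any number of real segments, traversed in either direction. Points on one forward segment give time-ordered products, and points on successive segments give Wightman products. Regularity at the poles selects the Bunch-Davies state. We use the bilinear pairing
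\beq
\langle u,u'\rangle=\int dt\,a^n\int d\Omega\;u\cdot u',
\eeq
with all indices contracted, and a dagger denotes the transpose with respect to it.

Every field is taken to be a finite sum of spherical harmonics on $S^n$, with coefficients smooth in $s$. This class is closed under products and derivatives, so no infinite sum occurs in a tree diagram. Nothing is lost, since a distribution is determined by its harmonic components. We write $\cF^\circ$ for all such fields on $M^\circ$, $\cF$ for those that extend smoothly to $M$, and $\cF_c$ for those that vanish near the poles. The tensor type will be clear from the context.

Physical-gauge fields need not be smooth at the poles. For them we use the space $\cA^\nu\subset\cF^\circ$ of fields whose orthonormal components $u$ satisfy $(r\partial_r)^ju=O(r^\nu)$ for all $j\geq0$ at both poles. Exponents add under products, and $\nabla$ maps $\cA^\nu$ to $\cA^{\nu-1}$. We have $\cF\subset\cA^0$, and an element of $\cF$ that vanishes at the poles lies in $\cA^1$.

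We need the following operators on scalars and vectors on $S^n$:
\beq
\cD=-\tn^2-n,\qquad (LX)_{ij}=2\tn_{(i}X_{j)}-\frac2n\gamma_{ij}\tn\cdot X,\qquad (\cV X)_i=-\frac12\tn^j(LX)_{ij}.
\eeq
On harmonics with angular momentum $\ell$, the operator $\cD$ equals $d_\ell=(\ell-1)(\ell+n)$. The operator $\cV$ equals $(n-1)d_\ell/n$ on gradients and $d_\ell/2$ on transverse vectors. Both vanish exactly for $\ell=1$. The real orthonormal TT harmonics $Y^{(\ell\sigma)}_{ij}$, $\ell\geq2$, satisfy $(2-\tn^2)Y^{(\ell\sigma)}_{ij}=\ell(\ell+n-1)Y^{(\ell\sigma)}_{ij}$ (see, e.g.\ Ref.~\cite{HiguchiJMP}). A subscript $1$ on a scalar denotes its $\ell=1$ part. A superscript ``rot'' on a vector denotes its component along the Killing vectors of $S^n$.

The action is $S=\int\sqrt{-\tilde g}\,[\tilde R-n(n-1)]$, with $\tilde g=g+h$. We define $E(h)$ by $\delta S=-\langle E(h),\delta h\rangle$ and write
\beq
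E(h)=Ph+I(h).
\eeq
The interaction $I(h)$ is a series of terms that are at least quadratic in $h$ and contain at most two derivatives. The linear part is the symmetric operator
\begin{align}
(Ph)_{ab}={}&\tfrac12\left[-\Box h_{ab}+2\nabla_{(a}\nabla^ch_{b)c}-\nabla_a\nabla_bh^c{}_c+g_{ab}(\Box h^c{}_c-\nabla^c\nabla^dh_{cd})\right]\nonumber\\
&+h_{ab}+\tfrac{n-2}{2}g_{ab}h^c{}_c .
\end{align}
With $(K\xi)_{ab}=2\nabla_{(a}\xi_{b)}$ we have $PK=0$ and $K^\dagger P=0$. We denote the space of Killing vectors by $\kil$.

A \emph{series} will mean a formal power series in a parameter $\epsilon$. If $\theta$ is a series of vector fields with $\theta=O(\epsilon)$, then $e^{\Lie_\theta}$ is a formal diffeomorphism. General covariance gives two identities for a series $h=O(\epsilon)$. The first is the Bianchi identity integrated over the closed manifold $M$:
\beq
\langle E(h),\Lie_\eta(g+h)\rangle=0\qquad\text{for $h,\eta$ in }\cF. \label{Bianchi}
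\eeq
The second expresses the fact that $\sqrt{-g}\,E$ transforms as a tensor density. If $h$ and $\theta$ are in $\cF^\circ$ and $g+h'=e^{\Lie_\theta}(g+h)$, then
\beq
\langle E(h'),e^{\Lie_\theta}v\rangle=\langle E(h),v\rangle\qquad\text{for $v$ in }\cF_c. \label{covariance}
\eeq

\section{Physical graviton propagator} \label{sec:phys}

\subsection{Gauge conditions}

We parametrize the metric perturbation as
\beq
h_{00}=-2A,\qquad h_{0i}=a^2B_i,\qquad h_{ij}=a^2(2\psi\gamma_{ij}+\chi_{ij}),\qquad \chi^i{}_i=0.
\eeq
The linear perturbation of the mean curvature of the slices is
\beq
k=n\dot\psi-nHA-\tn\cdot B. \label{kdef}
\eeq
The physical gauge is defined by
\beq
\tn^j\chi_{ij}=0,\qquad k=k_1,\qquad A_1=\psi_1=0,\qquad B^{\rm rot}=0. \label{gauge}
\eeq
We write $\cS\subset\cF^\circ$ for the space of perturbations satisfying these conditions, and $\cS_c=\cS\cap\cF_c$. The TT-synchronous modes of Refs.~\cite{HW,FH} lie in $\cS$.

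Under $h\to h+K\xi$ with $\xi=\tau\partial_t+X^i\partial_i$ we have
\beq
\delta A=\dot\tau,\quad \delta\psi=H\tau+\frac{\tn\cdot X}{n},\quad \delta B=\dot X-\frac{\tn\tau}{a^2},\quad \delta\chi=LX,\quad \delta k=-\frac{\cD\tau}{a^2}, \label{transf}
\eeq
where we used $\dot H=a^{-2}$. Define $\cD^{-1}$ to be zero for $\ell=1$. Then $h+K\xi\in\cS$ if and only if
\beq
\begin{gathered}
\cV X=\tfrac12\tn\cdot\chi,\qquad \tau-\tau_1=a^2\cD^{-1}k,\\
\dot\tau_1=-A_1,\qquad X^{(1)}=\tn(\psi_1+H\tau_1),\qquad \dot X^{\rm rot}=-B^{\rm rot},
\end{gathered} \label{solve}
\eeq
where $X^{(1)}$ is the $\ell=1$ gradient part of $X$. The first equation is solvable because $\tn\cdot\chi$ has no $\ell=1$ part.

These equations determine $\xi$ up to the integration constants in $\tau_1$ and $X^{\rm rot}$. The constants correspond to the boosts $Y\partial_t+H(\tn^iY)\partial_i$, with $Y$ an $\ell=1$ harmonic, and to the rotations. Hence the residual freedom is exactly $\kil$. To fix it we choose a smooth function $b(s)$ with compact support in $(0,1)$ and $\int b\,ds=1$, and put
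\beq
N\xi=\left(\int ds\,b\,\tau_1,\ \int ds\,b\,X^{\rm rot}\right).
\eeq
The restriction of $N$ to $\kil$ is bijective onto the range of $N$.

Thus, for each $h\in\cF^\circ$ there is a unique vector field $\Xi h$ with $N\Xi h=0$ and
\beq
\Pi h\equiv h+K\Xi h\in\cS .
\eeq
By uniqueness, $\Pi K=0$, and $\Pi$ is the identity on $\cS$. The value of $\Xi h$ at $s$ depends only on $h$ in the smallest interval containing $s$ and the support of $b$. Accordingly $\Xi^\dagger$ and $\Pi^\dagger$ map $\cF_c$ to itself.

\subsection{The propagator}

We decompose a source, not necessarily conserved, as $J^{00}=\rho$, $J^{0i}=j^i$ and $J^{ij}=a^{-2}(p\gamma^{ij}+\pi^{ij})$ with $\pi^i{}_i=0$. Then
\beq
J\cdot h=-2\rho A+2a^2j\cdot B+2np\psi+\pi\cdot\chi. \label{pairing}
\eeq
We write $J^{\rm TT}$ for the part of $J$ that comes from the TT part of $\pi$, and we define
\beq
e=\nabla_aJ^{a0}=\dot\rho+nH(\rho+p)+\tn\cdot j.
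\eeq

The physical propagator is the inverse of the quadratic action restricted to $\cS$. We show that it is $\Gp=\GT+\GC$, with $\GT$ and $\GC$ as given below. Precisely, \emph{for $J\in\cA^{-3/2}$ the field $h=\Gp J$ is the only element of $\cS\cap\cA^{1/2}$ such that}
\beq
\langle Ph-J,w\rangle=0\qquad\text{for all }w\in\cS_c. \label{physeq}
\eeq
The contour-ordered two-point function is $-i\Gp$.

We start from a formula derived in Appendix~\ref{app:ADM}. If $\chi$ and $\chi'$ are transverse and one of $h$, $h'$ is in $\cF_c$, then
\begin{align}
\langle h',Ph\rangle=\int dt\,d\Omega\,a^n\bigg\{&\frac{2(n-1)}{n}k'k-\frac{2(n-1)}{a^2}\left[A'\cD\psi+\psi'\cD A+(n-2)\psi'\cD\psi\right]\nonumber\\
&-2B'\cdot\cV B+\chi'\cdot\cT\chi\bigg\}, \label{quad}
\end{align}
where $\cT=\frac12[\partial_t^2+nH\partial_t+a^{-2}(2-\tn^2)]$.

The TT sector decouples. The equation $\cT(fY^{(\ell\sigma)})=0$ reduces to the associated Legendre equation. It is solved by $f_\ell(t)$ and $f_\ell(-t)$, where
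\beq
f_\ell(t)=\sqrt{\Gamma(\ell)\Gamma(\ell+n)}\;a^{-(n-1)/2}\,{\rm P}_{(n-1)/2}^{-\ell-(n-1)/2}(i\sinh t).
\eeq
The function $f_\ell(t)$ behaves as $r^\ell$ at the final pole $t=-i\pi/2$ and as $r^{1-n-\ell}$ at the initial one. The Wronskian of the Legendre functions gives
\beq
ia^n\left[f_\ell(-t)\,\partial_tf_\ell(t)-f_\ell(t)\,\partial_tf_\ell(-t)\right]=2.
\eeq
Hence this sector is inverted by the kernel
\beq
(\GT)_{iji'j'}(x,x')=i\,a^2(t)a^2(t')\sum_{\ell,\sigma}f_\ell(t_>)f_\ell(-t_<)\,Y^{(\ell\sigma)}_{ij}(\mathbf{x})Y^{(\ell\sigma)}_{i'j'}(\mathbf{x}'), \label{GTT}
\eeq
where $t_>$ and $t_<$ are the later and earlier times along the contour. For $n=3$ the Wightman ordering of $-i\GT$ is the two-point function of Ref.~\cite{HW}.

For the other sectors, let $\cW$ be $\cV^{-1}$ for $\ell\geq2$, $-1/(n-1)$ on the $\ell=1$ gradients, and $0$ on the rotations. We define
\beq
\GC J=h^{(0)}+K(\tau\partial_t),\qquad \tau=\frac{n}{n-1}a^4\cD^{-2}e, \label{GCdef}
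\eeq
where $h^{(0)}$ has $\chi=0$ and
\beq
\psi=\frac{a^2\cD^{-1}\rho}{n-1},\qquad A=-\frac{a^2\cD^{-1}[(n-2)\rho+np]}{n-1},\qquad B=-a^2\cW j. \label{h0}
\eeq
Substitution into Eq.~(\ref{kdef}) gives $k-k_1=\frac{n}{n-1}a^2\cD^{-1}e$ for $h^{(0)}$. By Eq.~(\ref{transf}) the term $K(\tau\partial_t)$ cancels this. The other conditions in Eq.~(\ref{gauge}) are evident, so $\GC J\in\cS$.

Next we put $h=h^{(0)}$ and $h'\in\cS$ in Eq.~(\ref{quad}). The square bracket gives $-2\rho A'+2np\psi'$, since $A'$ and $\psi'$ have no $\ell=1$ part. The term with $\cV$ gives $2a^2j\cdot B'$ for $\ell\geq2$. The term $k'k$ has only an $\ell=1$ contribution, and there $k_1=-\tn\cdot B^{(1)}$ for both fields. After integration over $S^n$ it becomes $2(n-1)B'^{(1)}\cdot B^{(1)}=2a^2j^{(1)}\cdot B'^{(1)}$. Comparing with Eq.~(\ref{pairing}) and using $PK=0$, we find
\beq
\langle h',P\GC J\rangle=\langle h',J-J^{\rm TT}\rangle\qquad\text{for }h'\in\cS, \label{GCinv}
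\eeq
provided that $h'$ or $J$ is in $\cF_c$. Together with Eq.~(\ref{GTT}) this proves Eq.~(\ref{physeq}). The bound $\Gp J\in\cA^{1/2}$ is verified in Appendix~\ref{app:poles}.

To prove uniqueness, let $h\in\cS\cap\cA^{1/2}$ satisfy Eq.~(\ref{physeq}) with $J=0$. Then $\cT\chi=0$ and $\chi$ is bounded at both poles, so $\chi=0$. For any $J'\in\cF_c$ we have $\GC J'\in\cS_c$. Equation~(\ref{GCinv}) then gives $\langle h,J'\rangle=\langle h,P\GC J'\rangle=\langle Ph,\GC J'\rangle=0$. Hence $h=0$.

For $J'\in\cF_c$, Eqs.~(\ref{GCdef}) and (\ref{h0}) take the symmetric form
\begin{align}
\langle J',\GC J\rangle=\int dt\,d\Omega\,a^{n+2}\bigg\{&\frac{2}{n-1}\left[(n-2)\rho'\cD^{-1}\rho+n\rho'\cD^{-1}p+np'\cD^{-1}\rho\right]\nonumber\\
&-2a^2j'\cdot\cW j+\frac{2n}{n-1}a^2e'\cD^{-2}e\bigg\}. \label{Coulomb}
\end{align}
This is the gravitational Coulomb interaction in global de~Sitter spacetime. It is instantaneous, it is regular at $t=0$, and its last term vanishes if either source is conserved. For $n=3$ the kernel of $\cD^{-1}$ at angular separation $\omega$ is
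\beq
\frac{1}{2\pi^2\sin\omega}\sum_{m\geq1,\,m\neq2}\frac{m\sin m\omega}{m^2-4}=\frac{(\pi-\omega)\cos2\omega}{4\pi^2\sin\omega}-\frac{\cos\omega}{8\pi^2},
\eeq
which reduces to Newton's $1/(4\pi\omega)$ at short distances.

\section{The sourced field equation in the covariant gauge} \label{sec:cov}

As in Refs.~\cite{HK,FH}, we add the term $-\langle Ch,Ch\rangle/2\alpha$ to the action, where
\beq
(Ch)_b=\nabla^ah_{ab}-\frac{1+\beta}{\beta}\nabla_bh^c{}_c.
\eeq
We exclude the values
\beq
\beta=-q(q+n)/n,\qquad q=0,1,2,\ldots, \label{exc}
\eeq
at which the propagator is IR divergent. Since $C^\dagger$ annihilates Killing vectors, $Ch$ is always orthogonal to $\kil$. The linear field equation with a source $T$ can therefore be written as
\beq
Ph+C^\dagger\lambda=T,\qquad Ch=\alpha\lambda,\qquad \lambda\perp\kil. \label{coveq}
\eeq
In this form it includes the exact gauge $\alpha=0$.

Appendix~\ref{app:inv} establishes two facts on any contour.
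\begin{enumerate}
\item[(i)] For vector fields $\cF=\kil\oplus\kil^\perp$. The operator $CK$ is symmetric, with kernel $\kil$ and range $\kil^\perp$.
\item[(ii)] If $T\in\cF$ is conserved, then $Ph=T$ has a solution in $\cF$. It is unique up to $K\eta$ with $\eta\in\cF$.
\end{enumerate}

They imply that Eq.~(\ref{coveq}) has a unique solution in $\cF$ for every $T\in\cF$. Indeed, applying $K^\dagger$ gives $CK\lambda=K^\dagger T$. The right-hand side is orthogonal to $\kil$, so this fixes $\lambda\in\kil^\perp$. Then $T-C^\dagger\lambda$ is conserved, and (ii) fixes $h$ up to $K\eta$. Finally, $Ch=\alpha\lambda$ fixes $K\eta$ by (i). We write the solution as $h=\Gc T$. Note that $\lambda=0$ if $T$ is conserved.

On the straight contour $\Gc$ is the Green's operator on $S^D$. On other contours its kernel is the analytic continuation of that Green's function (see Appendix~\ref{app:inv}). Thus, on the real segments $-i\Gc$ gives the de~Sitter-invariant Feynman and Wightman functions of the Euclidean approach~\cite{HK}. For $D=4$ these were identified with the mode-sum construction in Ref.~\cite{FH}.

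\section{Equivalence of the two propagators} \label{sec:lin}

Let $J\in\cF_c$ be arbitrary. Because $\Pi K=0$, the source $T=\Pi^\dagger J\in\cF_c$ is conserved. Hence $h=\Gc T$ satisfies $Ph=T$. The field $\Pi h$ lies in $\cS$, and it lies in $\cA^{1/2}$ by Appendix~\ref{app:poles}. For $w\in\cS_c$ we have
\beq
\langle P\Pi h,w\rangle=\langle Ph,w\rangle=\langle J,\Pi w\rangle=\langle J,w\rangle.
\eeq
The uniqueness proved in Sec.~\ref{sec:phys} now gives our first result,
\beq
\Pi\,\Gc\,\Pi^\dagger=\GT+\GC. \label{result1}
\eeq
Equivalently,
\beq
\Gc-\Gp=-K\,\Xi\Gc-\Pi\Gc\Xi^\dagger K^\dagger,
\eeq
which is of the form~(\ref{equiv}). Thus, the two propagators are physically equivalent for every ordering.

If $T,T'\in\cF_c$ are conserved, then $\Pi^\dagger$ leaves them unchanged, and
\beq
\langle T',\Gc T\rangle=\langle T',\GT T\rangle+\langle T',\GC T\rangle. \label{exchange}
\eeq
When $T$ and $T'$ are supported on different segments of the contour, the last term is absent. We then recover the theorem of Ref.~\cite{FH}, now in all dimensions. When $T=T'$ is supported on one real segment, Eq.~(\ref{exchange}) states that the vacuum-persistence amplitude of an external stress-energy tensor is the same in the two gauges. With Newton's constant restored, this amplitude is $\exp(2\pi iG_N\langle T,\Gc T\rangle)$.

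Equation~(\ref{exchange}) also applies, on any finite time interval, to sources that are never switched off. Let $T$ be conserved in real time, with vanishing de~Sitter charges. (Any tensor $Ph$ has vanishing charges, because $h$ can be cut off at early times. This condition is therefore required by the field equation.) Then $Z=T-T^{\rm TT}-P\GC T$ is conserved and has no charges. Since $e=0$, Eqs.~(\ref{Ham})--(\ref{Ray}) show that its only components are $\rho_1$, $p_1$, $j^{\rm rot}$ and the non-TT part of $\pi$. The absence of charges removes $\rho_1$ and $j^{\rm rot}$. Momentum conservation then reads $\tn p_1+\tn\cdot\pi=0$, which removes the rest. So for a cutoff function $c(t)$, the tensor $P(c\,\GC T)+c\,T^{\rm TT}$ is a conserved element of $\cF_c$ that equals $T$ on any interval where $c=1$.

\section{Equivalence of the tree-level correlation functions} \label{sec:tree}

\subsection{The two tree expansions}

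We first define the nonlinear transformation to the physical gauge. For a series $h=O(\epsilon)$ in $\cF^\circ$ there is a unique series $\theta=O(\epsilon)$ of vector fields in $\cF^\circ$ such that
\beq
\Phi(h)\equiv e^{\Lie_\theta}(g+h)-g\in\cS,\qquad N\theta=0. \label{Phi}
\eeq
Indeed, the coefficient of $\epsilon^m$ in $\Phi(h)$ is $K\theta_m$ plus a tensor $u_m$ that does not involve $\theta_j$ with $j\geq m$. Hence $\theta_m=\Xi u_m$.

The terms of $\Phi(h)=\Pi h+O(h^2)$ are built from $\Xi$ and Lie derivatives. So the transpose of its derivative, $d\Phi(h)^\dagger$, maps series in $\cF_c$ to series in $\cF_c$. The field $\Phi(h)$ is not gauge invariant. For example, the transformation $\delta h=\Lie_\kappa(g+h)$ with $\kappa\in\kil$ changes it by $\Pi\Lie_\kappa h+O(h^2)$, which is nonzero for any choice of $N$.

Let $\mathcal{O}(\hat h)$ be a local tensor made from $g$, $\hat h$ and their derivatives, such as $\hat h$ itself or the full Weyl tensor of $g+\hat h$. For $J\in\cF_c$ put $U(\hat h)=\langle J,\mathcal{O}(\hat h)\rangle$, and let $U'(\hat h)$, which lies in $\cF_c$, be its gradient. We add $\epsilon U$ to the action. The tree diagrams are generated by iterating the resulting field equation~\cite{DeWitt,BB}, and ghosts do not enter them.

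In the physical gauge the iteration is
\beq
\hat h=\Gp\left[\epsilon U'(\hat h)-I(\hat h)\right]. \label{phystree}
\eeq
It is well defined because $I$ maps series in $\cA^{1/2}$ to series in $\cA^{-3/2}$. By Sec.~\ref{sec:phys}, applied order by order, $\hat h$ is the only series of order $\epsilon$ in $\cS\cap\cA^{1/2}$ satisfying
\beq
\langle E(\hat h)-\epsilon U'(\hat h),w\rangle=0\qquad\text{for all }w\in\cS_c. \label{physfull}
\eeq
Only the TT modes propagate in these diagrams. The lines $\GC$ join vertices at equal times and generate Coulomb vertices of all orders.

In the covariant gauge the same observable is $U(\Phi(h))$, and the iteration is
\beq
h=\Gc\left[\epsilon\,d\Phi(h)^\dagger U'(\Phi(h))-I(h)\right]. \label{covtree}
\eeq
It defines series $h$ and $\lambda$ in $\cF$ such that
\beq
E(h)+C^\dagger\lambda=\epsilon\,d\Phi(h)^\dagger U'(\Phi(h)),\qquad Ch=\alpha\lambda,\qquad\lambda\perp\kil. \label{covfull}
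\eeq

The connected tree-level function with $m$ insertions of $U$ is $(-i\,d/d\epsilon)^{m-1}$ at $\epsilon=0$, applied to $U(\hat h)$ in the first case and to $U(\Phi(h))$ in the second. Polarization in $J$ gives the general $m$-point function. The equality of all these functions therefore follows from our main result: \emph{for every contour, every $U$, every $\alpha$ and every $\beta$ outside the set~(\ref{exc}), the solutions of Eqs.~(\ref{phystree}) and (\ref{covtree}) satisfy}
\beq
\lambda=0,\qquad \Phi(h)=\hat h \label{result2}
\eeq
\emph{to all orders in $\epsilon$.}

\subsection{Proof of the equivalence}

We begin by differentiating Eq.~(\ref{Phi}) in a direction $v$. Write the change in $\theta$ as
\beq
\delta\theta=R\vartheta,\qquad R=\frac{\ad\theta}{1-e^{-\ad\theta}}=1+O(\epsilon),
\eeq
where $\ad$ refers to the Lie bracket of vector fields. The formula for the derivative of an exponential gives
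\beq
d\Phi(h)v=e^{\Lie_\theta}\left[v+\Lie_\vartheta(g+h)\right]\in\cS,\qquad NR\vartheta=0. \label{dPhi}
\eeq
These two conditions determine $\vartheta$. For if there were two solutions, the lowest coefficient $\xi$ of their difference would satisfy $K\xi\in\cS$ and $N\xi=0$, and would vanish. We apply Eq.~(\ref{dPhi}) to two kinds of variation.

First, let $\eta\in\cF$ be any vector field. Since $N$ is bijective on $\kil$ and $R=1+O(\epsilon)$, we can solve
\beq
NR(\eta+\kappa)=0
\eeq
order by order for a series $\kappa$ of Killing vectors. This is the compensating isometry. Put
\beq
v_\eta=\Lie_{\eta+\kappa}(g+h).
\eeq
This series lies in $\cF$. Because $K\kappa=0$, it has the form $v_\eta=K\eta+O(\epsilon)$. The conditions~(\ref{dPhi}) are solved by $\vartheta=-\eta-\kappa$, so that $d\Phi(h)v_\eta=0$.

We now pair Eq.~(\ref{covfull}) with $v_\eta$. The right-hand side gives zero, and so does $E(h)$ by Eq.~(\ref{Bianchi}). Hence $\langle\lambda,Cv_\eta\rangle=0$. Suppose that $\lambda\neq0$, and let $\lambda_m$ be its lowest nonzero coefficient. Then
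\beq
\langle\lambda_m,CK\eta\rangle=0\qquad\text{for all }\eta\in\cF.
\eeq
By fact (i) of Sec.~\ref{sec:cov}, $\lambda_m$ is orthogonal to $\kil^\perp$. It is also orthogonal to $\kil$ by Eq.~(\ref{covfull}). So $\lambda_m=0$, which is a contradiction. This proves that $\lambda=0$.

Second, let $w\in\cS_c$ and put $v=e^{-\Lie_\theta}w$. This series lies in $\cF_c$. The conditions~(\ref{dPhi}) are solved by $\vartheta=0$, so that $d\Phi(h)v=w$. Pairing Eq.~(\ref{covfull}) with $v$, and using $\lambda=0$ and Eq.~(\ref{covariance}), we obtain
\beq
\langle E(\Phi(h)),w\rangle=\langle E(h),v\rangle=\epsilon\langle U'(\Phi(h)),w\rangle.
\eeq
Thus $\Phi(h)$ satisfies Eq.~(\ref{physfull}). It lies in $\cS$ by construction. We show in Appendix~\ref{app:poles} that it lies in $\cA^{1/2}$ because $h$ is smooth on $M$. The uniqueness of the solution to Eq.~(\ref{physfull}) gives $\Phi(h)=\hat h$, and Eq.~(\ref{result2}) is proved.

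\subsection{Consequences}

Equation~(\ref{phystree}) contains none of $\alpha$, $\beta$ and $N$. The sum of the covariant tree diagrams is therefore independent of all three, although $\Phi$ itself depends on $N$. In particular, the sum has a finite limit at the values~(\ref{exc}), where the propagator diverges. So these IR divergences are gauge artifacts at every order of the tree expansion. Also, $\lambda=0$ implies $Ch=0$. The averaged gauges $\alpha\neq0$ therefore give the same solution $h$ as the exact gauge $\alpha=0$, and the distinction between them made in Ref.~\cite{MTW} has no effect on these correlation functions.

Next, consider the linearization stability conditions. They are the equations obtained by varying the $\ell=1$ lapse and shift in the directions of the Killing vectors. Equation~(\ref{physfull}) does not impose them, since those variations are excluded from $\cS$. Nevertheless they hold. Take the smallest interval of the contour that contains the support of $J$, and choose $b$ to be supported in it. The right-hand side of Eq.~(\ref{covfull}) vanishes outside this interval. Hence $E(h)=0$ there, and by Eq.~(\ref{covariance}) $E(\hat h)=0$ as well. Thus, the physical-gauge solution obeys all the Einstein equations, to all orders, before the first insertion and after the last.

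Finally, we pair Eq.~(\ref{covfull}) with $v=\Lie_\kappa(g+h)$ for $\kappa\in\kil$. Here $v=O(\epsilon)$, so $\vartheta=O(\epsilon)$. Equation~(\ref{dPhi}) gives $d\Phi(h)v=\Lie_{\hat\kappa}(g+\hat h)$, where $\hat\kappa=e^{\ad\theta}(\kappa+\vartheta)=\kappa+O(\epsilon)$. This is the isometry $\kappa$ followed by the transformation that restores the physical gauge. From Eq.~(\ref{Bianchi}) and $\lambda=0$ we find
\beq
\langle U'(\hat h),\Lie_{\hat\kappa}(g+\hat h)\rangle=0.
\eeq
This is the generating form of the nonlinear de~Sitter Ward identities for the physical-gauge tree diagrams. It includes the boosts, which the gauge conditions~(\ref{gauge}) do not respect.

\subsection{Scalar matter}

Let us add minimally coupled scalar fields $\varphi$ with a potential $\frac12\mu^2\varphi^2+O(\varphi^3)$, $\mu^2>0$. We replace $h$ by the pair $(h,\varphi)$ and $\Phi(h)$ by $(\Phi(h),e^{\Lie_\theta}\varphi)$, and we allow $U$ to depend on both fields. There is no mixing at quadratic order, and both sets of rules use the scalar propagator $(-\Box+\mu^2)^{-1}$. Equations~(\ref{Bianchi}) and (\ref{covariance}) hold for the pair, so the two variational arguments above are unchanged.

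Only the class of fields at the poles needs to be specified. We require the physical-gauge scalar to be a constant plus an element of $\cA^{1/2}$ near each pole. Then $\varphi\in\cA^0$ and $\nabla\varphi\in\cA^{-1/2}$, so all interaction terms lie in $\cA^{-3/2}$. Appendix~\ref{app:poles} shows that the scalar propagator maps $\cA^{-3/2}$ into this class, and that $e^{\Lie_\theta}\varphi$ belongs to it. Uniqueness holds because the scalar equation has no nonzero homogeneous solution that is bounded at both poles. Hence Eq.~(\ref{result2}) holds with matter. In particular, it covers graviton exchange between matter fields that carry nonzero de~Sitter charges.

\section{Summary} \label{sec:sum}

We have extended the physical equivalence of the covariant and physical gauges in global de~Sitter spacetime beyond the free Wightman function. For external sources, covariant graviton exchange equals the exchange of TT gravitons plus the instantaneous interaction~(\ref{Coulomb}). For Einstein gravity with massive scalar matter, the two sets of Feynman rules give the same tree-level correlation functions of the physical-gauge fields. This holds for any number of points and any ordering, in all dimensions $D\geq4$. The linearization instability does not obstruct covariant gauge fixing at this level, and the conditions it imposes are satisfied automatically.

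Loop diagrams remain open. They require a regularization of the Coulomb vertices. One should also expect the compensating isometry, which leaves the action unchanged, to contribute a finite-dimensional Jacobian. It would be interesting to determine whether that Jacobian is the only modification that the Killing vectors require in the covariant rules.

\appendix

\section{Linearized Einstein tensor in the global foliation} \label{app:ADM}

Let $\tilde n^a$ be the unit normal to the slices, $\mathcal{K}_{ij}$ their extrinsic curvature, $D_i$ their covariant derivative and $\mathcal{N}$ the lapse. Put $\mathcal{E}_{ab}=\tilde G_{ab}+\frac12n(n-1)\tilde g_{ab}$. The Gauss, Codazzi and Raychaudhuri equations are
\beq
\begin{gathered}
2\mathcal{E}_{\tilde n\tilde n}={}^{(n)}\!R+\mathcal{K}^2-\mathcal{K}_{ij}\mathcal{K}^{ij}-n(n-1),\qquad \mathcal{E}_{\tilde ni}=D_j\mathcal{K}^j{}_i-D_i\mathcal{K},\\
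\tilde n^a\partial_a\mathcal{K}=\mathcal{N}^{-1}D^2\mathcal{N}-\mathcal{K}_{ij}\mathcal{K}^{ij}-\tilde R_{\tilde n\tilde n}.
\end{gathered}
\eeq
For transverse $\chi$ we have, to first order,
\[
\mathcal{N}=1+A,\qquad \delta\,{}^{(n)}\!R=2(n-1)a^{-2}\cD\psi,\qquad \mathcal{K}^i{}_j=\left(H+\frac kn\right)\delta^i_j+\frac12(\dot\chi-LB)^i{}_j .
\]
Let $\rho$, $j$, $p$ and $\pi$ now be the components of $Ph$, which is the linear part of $\mathcal{E}$. Then $\mathcal{E}_{\tilde n\tilde n}=\rho$, $\mathcal{E}_{\tilde ni}=-a^2j_i$ and $\tilde R_{\tilde n\tilde n}=-n+[(n-2)\rho+np]/(n-1)$. The three equations become
\begin{align}
\rho&=(n-1)\left(Hk+a^{-2}\cD\psi\right), \label{Ham}\\
a^2j&=-\cV B+\frac{n-1}{n}\tn k, \label{Mom}\\
np&=-(n-1)\left\{a^{-2}\cD[A+(n-2)\psi]+\dot k+nHk\right\}, \label{Ray}
\end{align}
where Eq.~(\ref{Ham}) was used in the last line.

The traceless part of $\mathcal{E}^i{}_j$ is that of $\mathcal{N}^{-1}(\partial_t-\Lie_B)\mathcal{K}^i{}_j+\mathcal{K}\mathcal{K}^i{}_j+{}^{(n)}\!R^i{}_j-\mathcal{N}^{-1}D^iD_j\mathcal{N}$. Its TT part involves only $\chi$, for which $\delta\,{}^{(n)}\!R^i{}_j=\frac12a^{-2}(2-\tn^2)\chi^i{}_j$. It therefore equals $\cT\chi$. The rest of $\pi$ is orthogonal to a transverse $\chi'$.

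We insert these components into Eq.~(\ref{pairing}), paired with $h'$. After integration by parts the terms containing $k$ combine into $2(n-1)k(\dot\psi'-HA'-\tn\cdot B'/n)$, which is $2(n-1)kk'/n$. The remaining terms are those of Eq.~(\ref{quad}).

\section{Inversion of the covariant operators on the contour} \label{app:inv}

Let $\mathcal{X}$ be a symmetric, de~Sitter-invariant, second-order operator that is elliptic on $S^D$. We show that on any contour its kernel in $\cF$ is the analytic continuation of its kernel on $S^D$, and that its range is the orthogonal complement of this kernel.

In each harmonic sector $\mathcal{X}$ is a system of ordinary differential equations in $t$. The coefficients are holomorphic in the strip $|{\rm Im}\,t|<\pi/2$, and the leading one is invertible by ellipticity. So every local homogeneous solution extends holomorphically to the whole strip. All contours agree near the poles, and the statement about the kernel follows.

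The range is orthogonal to the kernel by symmetry. Conversely, let $T\in\cF$ be orthogonal to the kernel. Take any solution $u$ of the ordinary differential equation $\mathcal{X}u=T$ on $0<s<1$. Let $c(s)$ vanish near the poles and equal $1$ outside two small caps in which the contour is straight. Then $T-\mathcal{X}(cu)$ is supported in these caps and is orthogonal to the kernel. We may regard it as a source on $S^D$, where it is in the range of $\mathcal{X}$ by elliptic theory. The solution on $S^D$ is homogeneous between the caps, so it can be continued along the given contour. Adding $cu$ gives the required solution in $\cF$.

To prove fact (i) of Sec.~\ref{sec:cov}, we compute
\beq
(CK\xi)_b=(\Box+n)\xi_b-\left(1+\frac2\beta\right)\nabla_b\nabla^c\xi_c,\qquad CK\nabla\phi=-\frac2\beta\nabla(\Box-n\beta)\phi.
\eeq
This operator is symmetric and elliptic. On $S^D$ the eigenvalues of $-\Box$ are $q(q+n)$, $q\geq0$, for scalars and $q(q+n)-1$, $q\geq1$, for transverse vectors. So the kernel is $\kil$ unless Eq.~(\ref{exc}) holds. By Cauchy's theorem the pairing on $\kil$ is the same as on $S^D$, where it is nondegenerate. This gives $\cF=\kil\oplus\kil^\perp$.

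To prove fact (ii), let $C_0$ be $C$ with $\beta=-2$. This value is not in the set~(\ref{exc}), because $n+1<2n<2(n+2)$. The operator $\mathcal{X}_0=P+C_0^\dagger C_0$ acts as $\frac12(2-\Box)$ on the traceless part of $h$ and as $\frac{n-1}{4}(\Box+2n)$ on the trace. It is therefore elliptic and invertible.

If $T$ is conserved and $h=\mathcal{X}_0^{-1}T$, then applying $K^\dagger$ gives $C_0K(C_0h)=0$. So $C_0h\in\kil\cap\kil^\perp=\{0\}$, and $Ph=T$. If $Ph=0$, we use (i) to find $\eta$ with $C_0(h+K\eta)=0$. Then $\mathcal{X}_0(h+K\eta)=0$, and so $h=-K\eta$.

It remains to describe the kernel of $\Gc$. For $\alpha\neq0$ the operator $P+\alpha^{-1}C^\dagger C$ is elliptic, since the symbol of $CK$ is invertible and the kernel of the symbol of $P$ is pure gauge. In each sector its Green's function, as a function of $t$, is regular at the final pole for $t$ after $t'$ and at the initial pole for $t$ before $t'$. The two pieces are joined by a jump condition at $t'$. Neither the spaces of regular solutions nor the jump condition depends on the contour. Hence the Green's function is the continuation of the one on $S^D$. The construction in Sec.~\ref{sec:cov} shows that $\Gc$ is an affine function of $\alpha$, so this is also true for $\alpha=0$.

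\section{Behavior at the poles} \label{app:poles}

Near a pole $a=O(r)$, $H=O(r^{-1})$ and $\partial_t=\pm i\partial_r$. Spatial operators act as finite matrices on each field. All the estimates below are stable under $r\partial_r$.

\subsection{The propagators}

For $J\in\cA^{-3/2}$ the quantities $\rho$, $p$, $\pi$ and $aj$ are $O(r^{-3/2})$, and $e=O(r^{-5/2})$. Equations~(\ref{GCdef}) and (\ref{h0}) then show that $\psi$, $A$ and $aB$ are $O(r^{1/2})$, and that $\tau=O(r^{3/2})$. Hence $\GC J\in\cA^{1/2}$.

For the TT modes, and for a scalar field, the homogeneous solutions behave as $r^\ell$ and $r^{1-n-\ell}$. The Green's integral is therefore bounded by a multiple of
\beq
r^{1-n-\ell}\int_0^r dr'\,r'^{\,\ell+n-3/2}+r^\ell\left(1+\int_r^{r_0}dr'\,r'^{\,-\ell-1/2}\right),
\eeq
with $r_0$ fixed. This is $O(r^{1/2})$ for $\ell\geq1$. For the scalar mode with $\ell=0$ the second integral converges at $r=0$, and the solution is a constant plus $O(r^{1/2})$. The first derivative is estimated in the same way, and higher derivatives follow from the differential equation.

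\subsection{The linear gauge transformation}

Let $h\in\cA^{1/2}$. Then $A$, $\psi$ and $\chi$ are $O(r^{1/2})$, while $B$ and $k$ are $O(r^{-1/2})$. Equation~(\ref{solve}) gives $\tau-\tau_1=O(r^{3/2})$, and the part of $X$ with $\ell\geq2$ is $O(r^{1/2})$. The two integrations give $\tau_1={\rm const}+O(r^{3/2})$ and $X^{\rm rot}={\rm const}+O(r^{1/2})$. The constants, together with their contribution to $X^{(1)}$, form a Killing vector, which may be different at the two poles. Cutting off these Killing vectors away from their poles, we obtain
\beq
\Xi h=\eta'+\eta'',\qquad \eta'\in\cF,\quad K\eta'\in\cF_c,\quad \eta''\in\cA^{3/2}. \label{split}
\eeq
The part $\eta'$ may displace the poles. For this reason it is treated separately in the nonlinear problem.

\subsection{The nonlinear gauge transformation}

Let $h=O(\epsilon)$ be a series in $\cF$. We construct series of vector fields $\xi$ in $\cF$ and $\zeta$ in $\cA^{3/2}$, both of order $\epsilon$, with the following three properties.
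\begin{enumerate}
\item[(a)] The series $h'=e^{\Lie_\xi}(g+h)-g$, which is smooth on $M$, vanishes at the poles.
\item[(b)] The series $h''=e^{\Lie_\zeta}(g+h')-g$ lies in $\cS$.
\item[(c)] The vector field $\theta'$ defined by $e^{\Lie_{\theta'}}=e^{\Lie_\zeta}e^{\Lie_\xi}$ satisfies $N\theta'=0$.
\end{enumerate}
Note that $\Lie_\zeta$ maps $\cA^\nu$ to $\cA^{\nu+1/2}$, and that $g\in\cA^0$.

Suppose that the coefficients of order less than $m$ have been chosen. Then $h'_m=K\xi_m+u$, with $u\in\cF$ known. Choose $\xi'\in\cF$ so that $K\xi'+u$ vanishes at the poles. In normal coordinates at each pole one may take $\xi'_a=-\frac12u_{ab}(0)x^b$ times a radial cutoff. We then have
\beq
h''_m=K(\xi_m-\xi'+\zeta_m)+u',
\eeq
where $u'$ is known. It is the sum of $K\xi'+u\in\cA^1$ and of terms in which at least one $\Lie_{\zeta_j}$ acts on $g$ or on some $h'_j$. Hence $u'\in\cA^{1/2}$.

We decompose $\Xi u'=\eta'+\eta''$ as in Eq.~(\ref{split}) and set
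\beq
\xi_m=\xi'+\eta'+\kappa,\qquad \zeta_m=\eta'',\qquad\kappa\in\kil.
\eeq
Properties (a) and (b) hold at order $m$ for any $\kappa$. By the Baker-Campbell-Hausdorff formula, $\theta'_m$ is $\xi_m+\zeta_m$ plus known terms. So $\kappa$ can be chosen to give (c). This completes the induction.

By the uniqueness in Eq.~(\ref{Phi}) we have $\theta'=\theta$ and $\Phi(h)=h''$. Since $h'$ lies in $\cA^1$ and $\zeta$ in $\cA^{3/2}$, the series $\Phi(h)$ lies in $\cA^{1/2}$. At first order this says that $\Pi$ maps $\cF$ into $\cA^{1/2}$, as used in Sec.~\ref{sec:lin}. For a scalar series $\varphi$ in $\cF$, the series $e^{\Lie_\xi}\varphi$ is smooth, and $e^{\Lie_\zeta}$ changes it only by terms in $\cA^{1/2}$. So $e^{\Lie_\theta}\varphi$ is a constant plus an element of $\cA^{1/2}$ near each pole.

\end{document}
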